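\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{times,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\head}[1]{\vskip.2cm\noindent{\bf #1.}}
\newcommand{\pf}{\vskip.1cm\noindent{\em Proof:} }
\newcommand{\epf}{\hfill $\square$\vskip.2cm}

\title{From regularity at a single time to positivity \\ for solutions of the KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Weakly nonassociative algebras built from matrices lead, via matrix Riccati equations, to solutions of the scalar KP hierarchy. We determine all real and regular solutions that arise in this way, for complex matrices of any size and Jordan form. A KPII solution of this class which is real and regular in the plane at a \emph{single} time is a totally nonnegative line soliton. This strengthens the theorem of Kodama and Williams, which starts from generic real spectral parameters and uses the limit of large negative time. A real KPI solution of this class which is regular on a single line parallel to the $x$-axis is given by the determinant of a Gram matrix plus a positive semidefinite constant matrix.
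\end{abstract}

\section{Introduction}
Let $R,Q,S,L$ be the blocks of a constant complex $(N+M)\times(N+M)$ matrix
\be
  H = \begin{pmatrix} R & Q \\ S & L \end{pmatrix} , \qquad \mathrm{rank}(Q) \leq 1 \, , \label{H}
\ee
where $R$ is $N \times N$. The $M \times N$ matrices $A,A',\ldots$, together with an extra element $\nu$ and the product
\be
  \nu \circ \nu = -S \, , \quad \nu \circ A = LA \, , \quad A \circ \nu = -AR \, , \quad A \circ A' = AQA' \, ,
\ee
form a \emph{weakly nonassociative (WNA)} algebra in the sense of Dimakis and M\"uller-Hoissen \cite{DMH,DMH06,DMH07}. The hierarchy of ODEs which they attach to it is a matrix Riccati hierarchy, with first member $\phi_{t_1} = S + L\phi - \phi R - \phi Q \phi$. It is solved by $\phi = YX^{-1}$, where
\be
  \begin{pmatrix} X \\ Y \end{pmatrix} := e^{\xi(H)} Z \, , \qquad \xi(H) := \sum_{n \geq 1} t_n H^n \, ,
\ee
with a constant $(N+M)\times N$ matrix $Z$. If $\det X$ does not vanish identically, then
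\be
  u := (\log \tau)_{t_1t_1} \, , \qquad \tau := \det X \, ,
\ee
solves the scalar KP hierarchy \cite{DMH07,GK}. We call such a function $u$ a \emph{Riccati solution}. The solutions of \cite{DMH06} correspond to $S=0$, $Q = RK-KL$, and $Z$ with blocks $I_N+KC$ and $-C$. Up to an exponential factor, this gives
\be
  \tau = \det\big( I_M + C \, e^{-\xi(R)} K \, e^{\xi(L)} \big) \; . \label{tauC}
\ee
Sufficient conditions for $u$ to be real and regular are given in \cite{DMH06} for some choices of the data. Here we find necessary and sufficient conditions, for all Riccati solutions.

We write $x=t_1$, $y=t_2$, and allow only finitely many nonzero $t_n$. For \emph{KPII} all $t_n$ are real. For \emph{KPI} they are real for odd $n$ and imaginary for even $n$. In either case, a \emph{plane} is obtained by fixing $t_3,t_4,\ldots$ and letting $x,y$ vary.

\head{Theorem 1} For a Riccati solution $u$ of KPII, the following are equivalent. \\
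(1) $u$ is real and regular on one plane. \\
(2) $u$ is real and regular for all $t_1,t_2,\ldots$. \\
(3) $u=0$, or $u$ is given by (\ref{tauC}) with $L = \mathrm{diag}(p_i)$, $R = \mathrm{diag}(q_j)$, $K_{ji} = (q_j-p_i)^{-1}$, where the $p_i,q_j$ are real and all distinct, $C$ is real, and
\be
  \det(C_{IJ}) \, \det(K_{JI}) \geq 0 \qquad \mbox{whenever } |I|=|J| \; . \label{TNN}
\ee
Here $C_{IJ}$ is the submatrix with row set $I$ and column set $J$.\footnote{The matrices in (3), and their sizes, may differ from those originally used to define $u$. The same applies to theorem~2.}
\vskip.2cm

The solutions in (3) are the line solitons of the totally nonnegative Grassmannian \cite{CLM,BPPP10}. Kodama and Williams \cite[theorem~12.1]{KW} showed that a real soliton with generic real spectral parameters is totally nonnegative if it is regular for all $t_1,t_2,t_3$. Their proof analyses the contour plots for $t_3 \ll 0$. In theorem~1 any single time suffices, and reality and simplicity of the spectrum are part of the conclusion. In particular, the theorem characterizes the regular multisoliton potentials of the heat operator, a question left open in \cite{BPP12}.\footnote{For real simple spectral parameters, (2) $\Rightarrow$ (3) was observed in \cite{BPPP10}. At a fixed time, the two-soliton case was analysed in \cite{BPPP01}, and the case $N=1$ is covered by Widder's description of positive solutions of the heat equation \cite{Wid}. For finite-gap solutions on smooth curves, the regularity problem was solved in \cite{DN}.}

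\head{Theorem 2} For a Riccati solution $u$ of KPI, the following are equivalent. \\
(1) $u$ is real on one plane, and regular on one line $y = \mathrm{const}$ in that plane. \\
(2) $u$ is real and regular for all $t_1,t_2,\ldots$. \\
(3) $u=0$, or $u$ is given by
\be
  \tau = \det\Big( \Theta + \int_{-\infty}^{x} \eta \, \eta^\dagger \, dx \Big) \, , \qquad
  \eta := F^\dagger e^{-\xi(R)} w \, . \label{Gram}
\ee
Here the eigenvalues of $R$ have negative real part, $w$ is a cyclic vector of $R$, $F$ is an $N \times m$ matrix of rank $m$, and the $m \times m$ matrix $\Theta$ is Hermitian and positive semidefinite.
\vskip.2cm

Solutions of the form (\ref{Gram}) and their regularity are known. Those with $F = I_N$ and $\Theta = -C^{-1} > 0$ appear in \cite{DMH06}, and $\Theta=0$ gives lumps and lump chains \cite{MZBIM,LGZZ,CZ}. The new statement is that there are no other real regular Riccati solutions.

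Section~2 provides a normal form for Riccati solutions. The two theorems are proved in sections~3 and 4.

\section{Riccati solutions and corresponding Wronskians}
An \emph{exponential polynomial} is a finite linear combination $h(x)$ of functions $x^j e^{\kappa x}$, $\kappa \in \C$. We extend it to all times by $h(t_1,t_2,\ldots) := (e^{\xi(\pa)}h)(0)$, where $\pa = \pa_x$, so that $h_{t_n} = \pa^n h$. For a space $W$ of exponential polynomials with basis $h_1,\ldots,h_N$, let
\be
  \tau_W := \Wr(h_1,\ldots,h_N) \, , \qquad u_W := (\log \tau_W)_{xx} \, ,
\ee
with $\tau_W=1$ if $W=0$. The Wronskian of linearly independent analytic functions does not vanish identically. Hence $\tau_W \not\equiv 0$ as a function of $x$, whatever the other times are, and $u_W$ is singular exactly at the zeros of $\tau_W$. Row operations give
\be
  \Wr(h_1,\ldots,h_N,e^{\xi(k)}) = e^{\xi(k)} \, \Wr\big((k-\pa)h_1,\ldots,(k-\pa)h_N\big) \; . \label{Wrk}
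\ee
We call $W$ \emph{reduced} if it contains no function $e^{\kappa x}$. Equivalently, it contains no nonzero $\pa$-invariant subspace.

Let $P$ be a monic polynomial of degree $d>N$ with $P(\pa)W=0$. We identify $\cE_P := \ker P(\pa)$ with $\C^d$ via $h \mapsto (h(0),h'(0),\ldots,h^{(d-1)}(0))^T$. Then $\pa$ becomes the companion matrix $H$ of $P$, which has the form (\ref{H}) with $M=d-N$. If the columns of $Z$ represent the $h_j$, and $\pi$ projects onto the first $N$ coordinates, then
\be
  \tau_W = \det( \pi \, e^{\xi(H)} Z ) \; .
\ee
Thus $u_W$ is a Riccati solution. For reduced $W \neq 0$ we may take for $P$ the \emph{minimal polynomial} of $W$, i.e.\ the monic polynomial of least degree with $P(\pa)W=0$.

Let $\Omega$ be the open subset of the Grassmannian of $N$-planes in $\cE_P$ where $\det(\pi Z) \neq 0$. Coordinates $\phi_{ij}$ on $\Omega$ are defined by
\be
  h^{(i)}(0) = \sum_{j=0}^{N-1} \phi_{ij} \, h^{(j)}(0) \qquad \forall h \in W \, , \quad N \leq i < d \; . \label{coord}
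\ee
We write $W(x,y) := e^{xH+yH^2}W$. The three lemmas of this section belong to the standard theory of Wronskian solutions (cf.\ \cite{MS,GK,Wil}). We prove them in the form in which they are needed.

\head{Lemma 1} Every Riccati solution equals $u_W$ for some reduced $W$. The two $\tau$-functions differ by the exponential of an affine function of the times.
\pf Let $H,Z$ be the data of the solution. Let $U_0$ be the space of row vectors whose last $M$ entries vanish, and $U_{j+1} := \{ a \in U_j \,|\, aH \in U_j \}$. Then $\dim(U_0/U_1) = \mathrm{rank}(Q) \leq 1$, and $a \mapsto aH$ induces injections $U_{j+1}/U_{j+2} \to U_j/U_{j+1}$. Let $r$ be minimal with $U_r=U_{r+1}$, and let the rows of $A$ be a basis of $U_r$. Then $AH=H'A$ with some matrix $H'$. If $r=0$, $\tau$ is a multiple of $e^{\tr\,\xi(H')}$ and we take $W=0$.

Otherwise choose $c \in U_{r-1} \setminus U_r$. The vectors $c,cH,\ldots,cH^{r-1}$ and the rows of $A$ form a basis of $U_0$. Up to a constant factor, $\tau$ is therefore the determinant with rows $cH^i e^{\xi(H)}Z$, $0 \leq i<r$, followed by the rows of $e^{\xi(H')}AZ$. Since $\tau \not\equiv 0$, $AZ$ has rank $N-r$. After constant column operations, its first $r$ columns vanish. Then
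\be
  \tau = \mathrm{const} \cdot e^{\tr\,\xi(H')} \, \Wr(h_1,\ldots,h_r) \, ,
\ee
where $h_j$ is the $j$th entry of $c\,e^{\xi(H)}Z$. If the span $W$ of the $h_j$ contains some $e^{\kappa x}$, we use (\ref{Wrk}) to replace $W$ by $(\kappa-\pa)W$. This lowers the dimension by one, so the process ends with a reduced space.
\epf

The next lemma describes the Darboux transformation of the heat equation. Let
\be
  \tilde\tau := \Wr\big((k-\pa)h_1,\ldots,(k-\pa)h_N\big) \, , \qquad
  \tilde u := (\log\tilde\tau)_{xx} \, , \qquad \chi := \tilde\tau/\tau_W \; .
\ee

\head{Lemma 2} The functions $\chi$ and (if $\tilde\tau \not\equiv 0$) $\theta := 1/\chi$ satisfy
\be
  \chi_y = \chi_{xx} + 2k\,\chi_x + 2u_W\,\chi \, , \qquad
  -\theta_y = \theta_{xx} - 2k\,\theta_x + 2\tilde u\,\theta \; . \label{heat}
\ee
\pf The operator $\cD := \pa^N - \sum_j \phi_{Nj}\,\pa^j$, with $\phi$ evaluated at $e^{\xi(H)}W$, annihilates $h_1,\ldots,h_N$. We have $\phi_{N,N-1} = (\log\tau_W)_x$, and $\cD\,e^{\xi(k)} = \chi\,e^{\xi(k)}$ by (\ref{Wrk}). The operator
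\be
  (\pa_y - \pa^2 - 2u_W)\,\cD - \cD\,(\pa_y - \pa^2) = \cD_y - \cD_{xx} - 2\,\cD_x\,\pa - 2u_W\,\cD
\ee
has order less than $N$ and annihilates all $h_j$, so it is zero. Applying it to $e^{\xi(k)}$ gives the first equation. The second follows from the first and $\tilde u = u_W + (\log\chi)_{xx}$.
\epf

\head{Lemma 3} (a) Let $x \to \infty$ along a ray in $\C$. For all but finitely many directions, $e^{xH}W$ converges to a point of $\Omega$. \\
(b) If $W,W'$ are reduced and $u_W = u_{W'}$ on the plane $t_3=t_4=\ldots=0$ (of KPI or KPII), then $W=W'$.
\pf (a) The Pl\"ucker vector of $e^{xH}W$ is a finite sum of terms $x^j e^{\mu x}\omega_{\mu j}$ with constant vectors $\omega_{\mu j}$. One of them dominates along any ray on which the numbers $\mathrm{Re}(\mu x)$ are distinct for distinct $\mu$. Hence $e^{xH}W$ has a limit, and this limit is $H$-invariant. The Wronskian of an invariant subspace is a nonzero multiple of an exponential, so the limit lies in $\Omega$.

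(b) By analytic continuation, $u_W=u_{W'}$ for $(x,y) \in \C^2$. The associated functions $\chi,\chi'$ are monic polynomials in $k$, of degrees $N,N'$. We expand
\be
  \zeta := k^{N'-N}\chi/\chi' = 1 + \zeta_1 k^{-1} + \zeta_2 k^{-2} + \ldots \; .
\ee
By lemma~2, $\zeta_y = \zeta_{xx} + 2(k + \chi'_x/\chi')\,\zeta_x$, where $\chi'_x/\chi' = O(k^{-1})$. Suppose $\zeta_1,\ldots,\zeta_{j-1}$ are constant. The coefficients of $k^{1-j}$ and $k^{-j}$ then give $\zeta_{j,x}=0$ and $\zeta_{j,y} = 2\,\zeta_{j+1,x}$. For fixed $y$, $\zeta_{j+1}$ is thus an affine function of $x$. It is also a polynomial in the coordinates of $W(x,y)$ and $W'(x,y)$, so by (a) it has a finite limit along some ray. Hence $\zeta_{j,y}=0$, and by induction all $\zeta_j$ are constant.

It follows that $b(k)\chi = a(k)\chi'$ with coprime monic polynomials $a,b$ with constant coefficients. A root $\kappa$ of $a$ would give $\cD\,e^{\kappa x}=0$ at $y=0$, i.e.\ $e^{\kappa x} \in W$. So $a=1$, and likewise $b=1$. Thus $\cD=\cD'$, and the kernels at $y=0$ are $W$ and $W'$.
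\epf

\section{The regular solutions of the KPII hierarchy}
In the following three propositions, $W \neq 0$ is \emph{real}, i.e.\ it has a basis of real functions. $P$ is then taken to be real, and we work in the real Grassmannian. Let $\cG = \exp(\R[H])$ be the identity component of the group of invertible elements of $\R[H]$. Its elements are the positive multiples of the matrices $e^{\xi(H)}$ with real times.

\head{Proposition 1} Let $W$ be reduced, and $\tau_W \neq 0$ for all real times. Then the minimal polynomial $P$ of $W$ has only real and simple roots, and $u_W$ has the form stated in (3) of theorem~1.
\pf For $g \in \C[H]$ let $\tau[g] := \det(\pi g Z)/\det(\pi Z)$. By assumption, $\tau[g]>0$ on $\cG$.

Let $\kappa$ be a root of $P$, and $E := P_1(H)$ with $P_1(z) := P(z)/(z-\kappa)$. The image of $E$ is $\C\,e^{\kappa x}$, and $E^2 = P'(\kappa)E$. Since $P$ is minimal, $W$ has a complex basis with $Eh_1 = e^{\kappa x}$ and $Eh_j=0$ for $j>1$. As functions of $x$,
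\be
  \Wr\big((1+sE)h_1,\ldots,(1+sE)h_N\big) = \tau_W + s\,\Wr(e^{\kappa x},h_2,\ldots,h_N) \; . \label{affine}
\ee
The coefficient of $s$ is not identically zero, because $e^{\kappa x} \notin W$. The matrix $1+sE$ is singular for at most one value $s_0$ of $s$. Its kernel is then $\C\,e^{\kappa x}$, so it is still injective on $W$, and (\ref{affine}) is not identically zero for $s=s_0$. After a real shift of $x$, we may assume that these functions are nonzero at $x=0$. Solving a linear equation for $s$, we thus find $s \in \C$ such that
\be
  1+sE \mbox{ is invertible} \qquad \mbox{and} \qquad \tau[1+sE]=0 \; .
\ee
If $\kappa$ is a real multiple root, then $s$ is real and $E^2=0$. Hence $1+sE = e^{sE} \in \cG$, a contradiction.

If $\kappa$ is not real, then $E\bar E=0$. The matrix
\be
  g := (1+sE)(1+\bar s\bar E) = 1 + sE + \bar s\bar E
\ee
lies in $\cG$, since the group of invertible elements of $\C[H]$ is connected. Choose $Z$ real with $\pi Z = I_N$, and write $s\,\pi EZ = a\,b^T$ with $a,b \in \C^N$. Then $1+b^Ta = \tau[1+sE] = 0$, and
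\be
  \tau[g] = \det( I_N + a\,b^T + \bar a\,\bar b^T ) = |1+b^Ta|^2 - |b^T\bar a|^2 \leq 0 \, ,
\ee
again a contradiction. So the roots $\kappa_1,\ldots,\kappa_d$ are real and simple.

Row reduction now gives a basis $h_j = e^{q_jx} + \sum_i A_{ij}\,e^{p_ix}$ of $W$ with real $A$, where the $q_j$ and $p_i$ together are the roots of $P$. Let $\Pi(z) := \prod_j (z-q_j)$. Lagrange interpolation reads
\be
  p_i^l = -\sum_j q_j^l \, K_{ji} \, \Pi(p_i)/\Pi'(q_j) \, , \qquad 0 \leq l < N \; .
\ee
Factoring out the Wronski matrix of the $e^{\xi(q_j)}$ therefore turns $\tau_W$ into (\ref{tauC}), with $C_{ij} = -\Pi(p_i)A_{ij}/\Pi'(q_j)$. By the Cauchy--Binet formula, (\ref{tauC}) equals
\be
  \sum_{|I|=|J|} \det(C_{IJ})\,\det(K_{JI}) \,
  \exp\Big( \sum_{i \in I}\xi(p_i) - \sum_{j \in J}\xi(q_j) \Big) \, , \label{CB}
\ee
where the empty sets contribute $1$. The values $\xi(\kappa_1),\ldots,\xi(\kappa_d)$ can be prescribed freely, up to a common constant which drops out. Each nonzero term can thus be made dominant, and (\ref{TNN}) follows.
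\epf

Next we pass from one plane to all times. We call $W$ \emph{bounded} if $W(x,y) \in \Omega$ for all $(x,y) \in \R^2$ and the coordinates (\ref{coord}) of $W(x,y)$ are bounded on $\R^2$. We use the \emph{strong maximum principle} \cite{Nir} in the following form. If a smooth function $\sigma \geq 0$ on $\R^2$ satisfies $\pm\sigma_y = \sigma_{xx} + b\,\sigma_x + c\,\sigma$ with continuous real $b,c$, and $\sigma(0,0)=0$, then $\sigma(x,0)=0$ for all $x$.\footnote{No sign condition on $c$ is needed. On a compact rectangle one achieves $c \leq 0$ by multiplying $\sigma$ by an exponential in $y$.}

\head{Proposition 2} If $W$ is bounded (and not necessarily reduced), then $\tau_W \neq 0$ for all real times.
\pf Let $\cK$ be the closure of $\{ W(x,y) \,|\, (x,y) \in \R^2 \}$. It is a compact subset of $\Omega$, invariant under the $x$- and $y$-flows. Let $\rho$ be the spectral radius of $H$, and fix $\epsilon \in \{1,-1\}$. For real $\lambda$ with $|\lambda|\rho<1$, and $W' \in \cK$ with basis matrix $Z'$, we set
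\be
  \sigma_\lambda(W') := \det\big( \pi\,(1-\lambda H)^{\epsilon} Z' \big) \big/ \det(\pi Z') \; .
\ee
This is continuous in $(\lambda,W')$, and $\sigma_0=1$. We claim that it has no zero.

Otherwise, by compactness, there is a zero $(\lambda,W')$ with minimal $|\lambda|>0$. Then $\sigma_\lambda \geq 0$ on all of $\cK$. With $W'' := (1-\lambda H)^\epsilon W'$, the function
\be
  \sigma(x,y) := \sigma_\lambda(W'(x,y)) = \tau_{W''}(x,y)/\tau_{W'}(x,y)
\ee
is smooth, nonnegative, and zero at the origin. Put $k=1/\lambda$. If $\epsilon=1$, lemma~2 applied to $W'$ shows that $\sigma$ solves the first of the equations (\ref{heat}). If $\epsilon=-1$, lemma~2 applied to $W''$ shows that it solves the second. In both cases the potential is $u_{W'}$, which is smooth on $\R^2$. By the maximum principle, $\tau_{W''}(x,0)=0$ for all $x$. This is impossible, since $\dim W''=N$. The claim is proved.

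Thus $(1-\lambda H)^{\pm1}\cK$ are compact subsets of $\Omega$, invariant under both flows, so that $(1-\lambda H)^{\pm1}W$ are bounded. Consider the group of those invertible $g \in \R[H]$ which map the set of all bounded subspaces onto itself. We have shown that it contains $1-\lambda H$ for $|\lambda|\rho<1$, and it contains the nonzero scalars. Hence it contains $p(H)$ for every real polynomial $p$ of degree $d-1$ with simple real roots of modulus greater than $\rho$. These matrices form a nonempty open subset of $\R[H]$. The group is therefore open and contains $\cG$. In particular, $e^{\xi(H)}W \in \Omega$ for all real times.
\epf

It remains to show that boundedness is automatic. We use a rescaling argument of the kind familiar from normal families \cite{Zal} and elliptic equations \cite{GS}. The two preceding propositions supply the Liouville theorem which such an argument requires.

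\head{Proposition 3} If $\tau_W(x,y,0,\ldots) \neq 0$ for all $(x,y) \in \R^2$, then $W$ is bounded.
\pf On $\Omega$ we define $\|W'\| := \max_{i,j} |\phi_{ij}|^{1/(i-j)}$. The sets $\{ \|W'\| \leq c \}$ are compact. For $\varepsilon>0$, the substitution $h(x) \mapsto h(\varepsilon x)$ maps $W' \subset \cE_P$ to a subspace $W'_\varepsilon$ of $\cE_{P_\varepsilon}$, where $P_\varepsilon(z) := \varepsilon^d P(z/\varepsilon)$. We have
\be
  \|W'_\varepsilon\| = \varepsilon\,\|W'\| \, , \qquad
  W'_\varepsilon(x,y) = \big( W'(\varepsilon x,\varepsilon^2 y) \big)_\varepsilon \; . \label{scale}
\ee
On $\R^2$ we use the metric $\mathrm{dist}((x,y),(x',y')) := |x-x'| + |y-y'|^{1/2}$.

Suppose $\|W(a_l)\| \to \infty$ for a sequence of points $a_l \in \R^2$. Let $b_l$ maximize the function $b \mapsto (1-\mathrm{dist}(b,a_l))\,\|W(b)\|$ on the closed unit ball around $a_l$. Put $r_l := 1-\mathrm{dist}(b_l,a_l)$ and $\varepsilon_l := \|W(b_l)\|^{-1}$. Then $r_l/\varepsilon_l \geq \|W(a_l)\| \to \infty$, hence also $\varepsilon_l \to 0$. By maximality, $\|W(b)\| \leq 2/\varepsilon_l$ for $\mathrm{dist}(b,b_l) \leq r_l/2$. According to (\ref{scale}), $W_l := (W(b_l))_{\varepsilon_l}$ satisfies
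\be
  \|W_l\| = 1 \, , \qquad \|W_l(x,y)\| \leq 2 \quad \mbox{for} \quad |x|+|y|^{1/2} \leq r_l/(2\varepsilon_l) \; .
\ee
We regard all $W_l$ as subspaces of $\R^d$. A subsequence converges to some $W_\infty$ with $\|W_\infty\|=1$. The companion matrices of the $P_{\varepsilon_l}$ converge to that of $z^d$. So $W_\infty$, regarded as a subspace of $\cE_{z^d}$, is a real space of \emph{polynomials} with $\|W_\infty(x,y)\| \leq 2$ on $\R^2$.

By proposition~2, $\tau_{W_\infty} \neq 0$ for all real times. The reduction at the end of the proof of lemma~1 leads to a real reduced space $\pa^rW_\infty$ of dimension $N-r$, with the same $\tau$-function up to a constant factor. If this space were nonzero, its minimal polynomial would be $z$, by proposition~1. It would then consist of constants and not be reduced. Hence $r=N$, and $W_\infty$ is the space of all polynomials of degree less than $N$. But then $\|W_\infty\|=0$, a contradiction.
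\epf

\noindent
{\em Proof of theorem 1:} (3) implies (2) by (\ref{CB}), and (2) implies (1). Assume (1). A real shift of the times preserves the class in (3), so we may take the plane to be $t_3=t_4=\ldots=0$. By lemma~1, $u=u_W$ with reduced $W$, and we may assume $W \neq 0$. The complex conjugate space $\bar W$ is reduced, and $u_{\bar W} = \overline{u_W} = u_W$ on the plane. By lemma~3, $W$ is real. Propositions~3, 2 and 1, in this order, give (3).
\epf

\head{Corollary 1} Let $\kappa_1<\ldots<\kappa_d$ be real, and let $A$ be a real $N \times d$ matrix of rank $N$. The Wronskian of the functions $\sum_j A_{ij}\,e^{\kappa_jx+\kappa_j^2y}$ has no zero in $\R^2$ if and only if all nonzero maximal minors of $A$ have the same sign.
\pf Extended to all times, the Wronskian is a sum of exponentials. Their coefficients are the maximal minors of $A$ times positive Vandermonde determinants, which shows sufficiency. Conversely, if there is no zero in $\R^2$, there is none at any real time, by theorem~1. Each nonzero term can be made dominant, as in (\ref{CB}).
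\epf

\head{Example} Let $W$ be spanned by $e^{-3x} - 3e^{x} + 2e^{3x}$ and $e^{-x} - 2e^{x} + e^{3x}$. The maximal minors are $1,-2,1,3,-2,1$, in lexicographic order. For $t_3=t_4=\ldots=0$ we find
\be
  \tau_W = 4\,e^{10y} \big( \cosh 4x - 4\cosh 2x + 3\cosh 8y \big)
         = 8\,e^{10y} \big( 4\sinh^4 x + 3\sinh^2 4y \big) \; .
\ee
The only zero is the origin. Theorem~1 thus fails if a single point is removed from the plane. In particular, it cannot be obtained from the behavior at spatial infinity alone.
\hfill $\square$

\section{The regular solutions of the KPI hierarchy}
In this section the even times are imaginary. Let $W \neq 0$ be reduced, with minimal polynomial $P$, and let $V := \ker\pi \subset \cE_P$. Since all elements of $V$ vanish at $x=0$,
\be
  V \mbox{ contains no nonzero $H$-invariant subspace.} \label{noinv}
\ee
We first express reality of $u_W$ in terms of $W$. Let $P^\ast(z) := (-1)^d\,\overline{P(-\bar z)}$. For $h \in \cE_P$ and $g \in \cE_{P^\ast}$, Lagrange's bilinear concomitant is
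\be
  \langle h,g \rangle := \sum_{i,j} \beta_{ij}\,h^{(i)}(0)\,\overline{g^{(j)}(0)} \, , \qquad
  \sum_{i,j} \beta_{ij}\,a^i b^j := \frac{P(a)-P(-b)}{a+b} \; . \label{form}
\ee
We have $\beta_{ij}=0$ for $i+j \geq d$, and $\beta_{ij}=(-1)^j$ for $i+j=d-1$. Hence the pairing is nondegenerate, and $V^\perp$ consists of those $g$ whose first $M=d-N$ coordinates vanish. Furthermore, $\langle \pa h,g \rangle = -\langle h,\pa g \rangle$, so that $T := e^{\xi(\pa)}$ preserves the pairing.

\head{Proposition 4} Let $u_W$ be real on the plane $t_3=t_4=\ldots=0$. Then $d=2N$ and $P^\ast=P$, the form (\ref{form}) is skew-Hermitian, $W^\perp=W$, and $V^\perp=V$.
\pf Let $h_i$, $v_i$, $g_i$ be bases of $W$, $V$, $W^\perp$. Up to nonzero constant factors,
\begin{align}
  \tau_W &= \det(Th_1,\ldots,Th_N,v_1,\ldots,v_M)
          = e^{\tr\,\xi(H)} \det(h_1,\ldots,h_N,T^{-1}v_1,\ldots,T^{-1}v_M) \nonumber \\
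         &= e^{\tr\,\xi(H)} \det\big( \langle T^{-1}v_i,g_j \rangle \big)
          = e^{\tr\,\xi(H)} \det\big( \langle v_i,Tg_j \rangle \big)
          = e^{\tr\,\xi(H)} \, \overline{\tau_{W^\perp}} \; .
\end{align}
Hence $u_{W^\perp} = \overline{u_W} = u_W$ on the plane. If $W^\perp$ contained an exponential, $W$ would lie in a proper invariant subspace of $\cE_P$, contrary to the minimality of $P$. So $W^\perp$ is reduced, and $W^\perp=W$ by lemma~3. This gives $d=2N$ and $P^\ast(\pa)W=0$, hence $P^\ast=P$. The remaining assertions follow from (\ref{form}).
\epf

The Riccati equation can thus be taken to be Hermitian. We now adapt the classical construction of its two extremal solutions \cite{Cop,Wlm}. The fact that $W$ is reduced will exclude imaginary eigenvalues.
\vskip.2cm

\noindent
{\em Proof of theorem 2:} In (3) the integral is positive definite, since $w$ is cyclic and $F$ has rank $m$. So (3) implies (2), and (2) implies (1). Assume (1). A shift of the times preserves the class in (3), so we may take the line to be $t_2=t_3=\ldots=0$. Let $u=u_W$ with reduced $W \neq 0$.

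Regularity at $x=0$ means $\cE_P = W \oplus V$. We choose bases of $W$ and $V$ which are dual with respect to (\ref{form}), and denote the corresponding coordinates by $(a,b) \in \C^N \oplus \C^N$. By proposition~4, the form becomes $a'^\dagger b - b'^\dagger a$. Since $H$ is skew with respect to it, $H$ has the shape (\ref{H}) with $L=-R^\dagger$ and Hermitian $Q,S$. The block $Q$ represents the map $V \to \cE_P/V$ induced by $\pa$, which has rank one. Replacing $b$ by $-b$ if necessary, which only reverses the sign of the form, we have $Q=ww^\dagger$. For real $x$ we write
\be
  e^{xH} = \begin{pmatrix} X & \tilde X \\ Y & \tilde Y \end{pmatrix} , \qquad G := X^{-1}\tilde X \; .
\ee
Here $X$ is invertible, because $\det X$ is a nonzero constant multiple of $\tau_W$. Invariance of the form gives $X^\dagger Y = Y^\dagger X$ and $X^\dagger\tilde Y - Y^\dagger\tilde X = I_N$. Consequently,
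\be
  G_x = X^{-1}Q\,(\tilde Y - YX^{-1}\tilde X) = (X^{-1}w)(X^{-1}w)^\dagger \geq 0 \, , \qquad G(0)=0 \; .
\ee
Suppose $G(x)\,b=0$ with $x \neq 0$. By monotonicity, $G(s)\,b=0$ for all $s$ between $0$ and $x$. Then $e^{sH}(0,b) \in V$ for these $s$, and (\ref{noinv}) gives $b=0$. Thus $G>0$ for $x>0$, and $G<0$ for $x<0$.

For $x \neq 0$, the subspace $e^{-xH}V$ is the graph $b=-G(x)^{-1}a$. By monotonicity, the limits
\be
  \phi_- := -\lim_{x \to +\infty} G(x)^{-1} \leq 0 \, , \qquad
  \phi_+ := -\lim_{x \to -\infty} G(x)^{-1} \geq 0
\ee
exist. Their graphs $\Lambda_\pm$ are limits of $e^{-xH}V$, hence $H$-invariant. If $\phi_+a=\phi_-a$, then both sides vanish because of the opposite signs. So the invariant subspace $\Lambda_+ \cap \Lambda_-$ lies in $W$, and must be zero. This proves
\be
  \Delta := \phi_+ - \phi_- > 0 \; .
\ee

Now we replace the coordinate $b$ by $b-\phi_-a$, and keep the names of the blocks of $H$. This leaves the form, $V$, $Q$ and $X$ unchanged. The spaces $\Lambda_-$, $W$, $\Lambda_+$ become the graphs of
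\be
  0 \; \leq \; \phi_0 := -\phi_- \; \leq \; \Delta \, , \label{interval}
\ee
respectively. Invariance of $\Lambda_-$ means $S=0$. Invariance of $\Lambda_+$ then means
\be
  H \begin{pmatrix} \Delta^{-1} \\ I_N \end{pmatrix} = \begin{pmatrix} \Delta^{-1} \\ I_N \end{pmatrix} L \, ,
  \qquad \mbox{i.e.} \qquad R\,\Delta^{-1} + \Delta^{-1}R^\dagger = -w\,w^\dagger \; . \label{Lyap}
\ee
If $w^\dagger L^jb=0$ for all $j \geq 0$, the vectors $(0,L^jb)$ span an invariant subspace of $V$, so that $b=0$. Hence $w$ is cyclic for $R$. If $b^\dagger R=\mu\,b^\dagger$ with $b \neq 0$, then (\ref{Lyap}) gives $2\,\mathrm{Re}(\mu)\,b^\dagger\Delta^{-1}b = -|w^\dagger b|^2 < 0$. So all eigenvalues of $R$ have negative real part.

Since $\xi(L)=-\xi(R)^\dagger$, it follows from (\ref{Lyap}) that
\be
  \Gamma := e^{-\xi(R)}\Delta^{-1}e^{\xi(L)}
   = \int_{-\infty}^x \big(e^{-\xi(R)}w\big)\big(e^{-\xi(R)}w\big)^\dagger \, dx \; .
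\ee
We decompose the basis of $W$ along $\Lambda_-$ and $\Lambda_+$, and obtain
\be
  e^{\xi(H)} \begin{pmatrix} I_N \\ \phi_0 \end{pmatrix}
  = \begin{pmatrix} I_N \\ 0 \end{pmatrix} e^{\xi(R)} (I_N - \Delta^{-1}\phi_0)
  + \begin{pmatrix} \Delta^{-1} \\ I_N \end{pmatrix} e^{\xi(L)} \phi_0 \; .
\ee
Write $\phi_0=FF^\dagger$ with an $N \times m$ matrix $F$ of rank $m$. Apart from the factor $e^{\tr\,\xi(R)}$, the determinant of the upper block is
\be
  \det\big( I_N + (\Gamma-\Delta^{-1})FF^\dagger \big) = \det\big( \Theta + F^\dagger\Gamma F \big) \, , \qquad
  \Theta := I_m - F^\dagger\Delta^{-1}F \; .
\ee
This is (\ref{Gram}). Finally, $\Theta \geq 0$ is equivalent to $FF^\dagger \leq \Delta$, which holds by (\ref{interval}).\footnote{Conversely, every function (\ref{Gram}) determines a Riccati solution. One defines $\Delta^{-1}$ as the value of $\Gamma$ at the origin, achieves $\Theta + F^\dagger\Delta^{-1}F = I_m$ by a congruence, and reads the last calculation backwards.}
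\epf

As an application we determine the rational solutions.\footnote{The Riccati solutions include those with Calogero--Moser $\tau$-functions \cite{GK,DMH07}, which describe the rational KP solutions vanishing for $x \to \infty$ \cite{Kri,Wil}.}

\head{Corollary 2} Let $u$ be a real regular Riccati solution which is rational in $x$ for one set of values of $t_2,t_3,\ldots$. In the KPII case, $u=0$. In the KPI case, $u=0$ or $u$ is a multi-lump solution: it is given by (\ref{Gram}) with $\Theta=0$, and each component of $\eta$ is a polynomial times a single exponential.
\pf We shift these times to zero and write $u=u_W$ with reduced $W \neq 0$. The function $\tau_W(x)$ has exponential type and finitely many zeros, so it is a polynomial times some $e^{\mu x}$. Let $\omega(x)$ be the Pl\"ucker vector of $e^{xH}Z$. By lemma~3(a), $\omega/\tau_W$ converges along all but finitely many rays. So the exponential polynomial $e^{-\mu x}\omega(x)$ grows at most polynomially along these rays, and is therefore a polynomial. This means that $\omega(0)$ is an eigenvector for the induced action of the semisimple part $H_s$ of $H$. Hence $W$ is $H_s$-invariant.

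In the KPII case, $H=H_s$ by the proof of theorem~1, which contradicts the fact that $W$ is reduced. In the KPI case, $\Lambda_\pm$ are the spectral subspaces of $H$ for the two open half-planes. So $W = (W \cap \Lambda_-) \oplus (W \cap \Lambda_+)$. The first summand is isomorphic to $\ker\phi_0$, hence the second has dimension $m$. It consists of the vectors $(\Delta^{-1}b,b)$ with $b=FF^\dagger\Delta^{-1}b$, so these $b$ fill the image of $F$. Thus $F\Theta=0$, i.e.\ $\Theta=0$. Moreover, $W \cap \Lambda_+$ is $H_s$-invariant. By (\ref{Lyap}), the image of $F$ therefore has a basis of generalized eigenvectors of $R^\dagger$. Taking this basis as the columns of $F$ changes $\tau$ only by a constant factor, and gives $\eta$ the stated form.
\hfill $\square$

\section{Final remarks}
Theorem~1 shows that the WNA algebras with $\nu \circ \nu \neq 0$, whose study was proposed at the end of \cite{DMH06}, yield no further real regular KPII solutions in the setting (\ref{H}). Neither do complex eigenvalues or Jordan blocks. The analogous statement is false for BKP, where a soliton can be regular for all values of the three BKP variables although its $\tau$-function has coefficients of both signs \cite{HHL}.

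Our results concern finite matrices and the scalar hierarchy. Finite dimension is essential in the proof of proposition~3, where it forces the rescaled limit to be polynomial. We do not know whether regularity on one plane implies regularity at all times if $H$ is a bounded operator on an infinite-dimensional space.

\end{document}
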